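\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Xcal{\mathcal{X}}
\newcommand\Ycal{\mathcal{Y}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\GB{\mathsf{GB}}
\newcommand\ETR{\mathsf{ETR}}
\newcommand\Sfour{\mathsf{S4}}
\newcommand\Sfourtwo{\mathsf{S4.2}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Add{\mathrm{Add}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Def{\operatorname{Def}}
\newcommand\cat{{}^\frown}
\renewcommand\phi{\varphi}

\title{Killing Truth in $\omega$ Steps}
\author{Claude}
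\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barton and Williams showed that, over a countable transitive model of set theory, a Cohen-generic class can make it impossible to add a truth predicate. We give a short proof, with no transfinite recursion and no coding: the generic meets the class of elementary ranks in a cofinal $\omega$-sequence. The construction extends to every countable collection of classes which satisfies $\GB$ and lacks the truth predicate. We derive the failure of the modal axiom $\mathsf{.2}$, and also give a new proof of their companion theorem on the failure of $\mathsf{.3}$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns an obstacle to adding classes to a fixed universe of sets. A class-theoretic potentialist, who holds that further classes can always be had, may wish to accept both of the following:

\begin{description}
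\item[Truth] Given any class, one may add its truth predicate.
\item[Genericity] One may add any Cohen-generic class of ordinals.
\end{description}

Over a countable transitive model the two conflict. This is the \emph{killing truth} theorem of Barton and Williams \cite{BW}, whose unrelativised case is \cite[Theorem 1.57]{Williams}. It is the source of their failures of the convergence axiom $\mathsf{.2}$.

Their proof uses the truth predicate, together with the distributivity of the forcing, to compress the definable dense classes into a sequence of length $\Ord$. A transfinite recursion meets these by extensions of minimal length, and after each it records one bit of a class which singularises $\Ord$. One must then check that the limit stages lie in the model, and that a second transfinite recursion recovers the bits.

All of these steps can be dropped. A truth predicate defines the class $E$ of ordinals $\alpha$ for which $V_\alpha$ is elementary in the universe. By elementarity, a definable dense class can be met between one point of $E$ and the next. So in the ordinary $\omega$-step construction of a generic $C$ we can pick up exactly one point of $E$ at each step, and then $C\cap E$ is itself a counterexample to replacement.

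The ingredients are old. That $E$ is unbounded is the reflection argument of \cite{MV}; its use with a truth predicate is credited in \cite{BW} to Krajewski (see \cite[p.~475]{MM}). Padding a generic with zeros to prevent amalgamation is due to Mostowski \cite{Mostowski}, and is developed in \cite{HHKVW}. Using a fast-growing function to bound the search for an extension is familiar from computability theory, e.g.\ \cite{Kurtz}. Our contribution is to let the points of $E$ serve as the markers, so that nothing is left to decode.

We proceed as follows. \S\ref{systems} fixes definitions. \S\ref{killing} contains the whole proof of the killing truth theorem (Theorem~\ref{thm:killing}), and a reader who wants only this may stop there. \S\ref{two} changes one step to obtain the optimal form of the theorem (Theorem~\ref{thm:optimal}), and deduces the failure of $\mathsf{.2}$. \S\ref{three} treats the other branching result of \cite{BW}, on the failure of $\mathsf{.3}$ (Theorem~\ref{thm:s42}). There our aim is to replace an argument which has a gap, rather than to shorten it. \S\ref{conclusion} raises two questions.

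\section{Class-theoretic potentialist systems}\label{systems}

\subsection{Classes, truth and generics}

Throughout, $M$ is a countable transitive model of $\ZFC$. The ordinals and the ranks $V_\alpha$ are those of $M$, and a \emph{class} is a subset of $M$.

\begin{definition}
A collection $\Xcal$ of classes is a \emph{$\GB$-expansion} for $M$ if $(M,\Xcal)$ satisfies G\"odel--Bernays class theory. That is:
\begin{itemize}
\item (Comprehension) $\Xcal$ contains each class which is first-order definable over $M$ from set parameters and finitely many members of $\Xcal$.
\item (Replacement) If $F\in\Xcal$ is a function and $a\in M$, then $F''a\in M$.
\end{itemize}
\end{definition}

We write $\Def(M,A)$ for the classes definable with parameters over $(M,\in,A)$, and $\Xcal[A]$ for those definable from $A$ and members of $\Xcal$. The \emph{truth predicate} $\Tr(A)$ is the class of pairs $(\phi,a)$ with $(M,\in,A)\models\phi(a)$. It is the only class obeying Tarski's clauses for this structure, so ``$\Tr(A)$ exists'' is an assertion of class theory. Note that $A$ is definable from $\Tr(A)$.

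The conditions of Cohen forcing $\Add(\Ord,1)$ are the binary sequences $p\in M$, of any ordinal length $|p|$, ordered by extension. We identify a class $C\subseteq\Ord$ with its characteristic function. It is \emph{Cohen-generic} over $\Xcal$ if each dense class of conditions in $\Xcal$ contains an initial segment of $C$. Such $C$ exist whenever $\Xcal$ is countable.

\subsection{Modal logic}

A \emph{potentialist system} over $M$ is a collection of $\GB$-expansions, called \emph{worlds}, ordered by inclusion. At a world, $\Box\phi$ says that $\phi$ holds in all worlds which include it, and $\Diamond\phi$ that $\phi$ holds in some such world. A propositional modal formula is \emph{valid} at a world if it is true there under every substitution of class-theoretic assertions, with parameters from that world. Every system validates $\Sfour$. The further axioms at issue are:
\begin{align*}
(\mathsf{.2})\qquad & \Diamond\Box\phi\to\Box\Diamond\phi,\\
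(\mathsf{.3})\qquad & (\Diamond\phi\land\Diamond\psi)\to
\Diamond[(\phi\land\Diamond\psi)\lor(\Diamond\phi\land\psi)].
\end{align*}
Directed systems validate $\Sfourtwo$, the extension of $\Sfour$ by $\mathsf{.2}$.

\section{Killing truth}\label{killing}

\begin{theorem}[Barton--Williams]\label{thm:killing}
Suppose $M\models\ZFC$ is countable and transitive, $A\subseteq M$, and $\Def(M,A)$ is a $\GB$-expansion. Then for some $C$ Cohen-generic over $\Def(M,A)$, the classes $C$ and $\Tr(A)$ lie in no common $\GB$-expansion for $M$.
\end{theorem}

\begin{proof}
We may assume that some $\GB$-expansion contains $\Tr(A)$, as otherwise any generic will do. Every such expansion contains the class of limit ordinals
\[
E=\{\alpha : (V_\alpha,\in,A\cap V_\alpha)\prec(M,\in,A)\},
\]
since $\alpha\in E$ just says that truth in $(V_\alpha,\in,A\cap V_\alpha)$ agrees with $\Tr(A)$. Moreover $E$ is unbounded, by reflection. Namely, working in such an expansion, let $F(\alpha)$ be the least $\beta>\alpha$ such that each existential statement in $\Tr(A)$ with parameters in $V_\alpha$ has a witness in $V_\beta$. Then $\sup_n F^n(\alpha)\in E$ by the Tarski--Vaught test.

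List the dense classes in $\Def(M,A)$ as $D_0,D_1,\ldots$, and let $p_0=\emptyset$. Given $p_n$, take consecutive members $\alpha_n<\beta_n$ of $E$, so large that $V_{\alpha_n}$ contains $p_n$ and the parameters defining $D_n$. Extend $p_n$ by zeros up to $\alpha_n$, and put a $1$ at $\alpha_n$. This condition lies in $V_{\beta_n}$ and has an extension in $D_n$. By elementarity it has such an extension $p_{n+1}$ in $V_{\beta_n}$:
\[
p_{n+1}\;=\;p_n\cat\,0\,0\,0\cdots
\underbrace{1}_{\text{at }\alpha_n}\;
\underbrace{*\;*\;*\;\cdots}_{\text{ends before }\beta_n}.
\]

Then $C=\bigcup_n p_n$ is generic. In particular the intervals $[\,|p_n|,|p_{n+1}|\,)$ cover $\Ord$. Within the $n$-th interval, $C$ has no member below $\alpha_n$ and $E$ has none above $\alpha_n$. Hence
\[
C\cap E=\{\alpha_n:n<\omega\}
\]
is unbounded and has ordertype $\omega$. A $\GB$-expansion containing $C$ and $\Tr(A)$ would contain $C\cap E$ and its increasing enumeration, contrary to replacement.
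\end{proof}

Applying the theorem with an iterated truth predicate in the role of $A$ kills the next level of the iteration, as in \cite{BW}.

\section{Failures of the \texorpdfstring{$\mathsf{.2}$}{.2} axiom}\label{two}

To refute $\mathsf{.2}$ at a world $\Xcal$ we want $C$ to be generic over all of $\Xcal$, which may be much larger than $\Def(M,A)$. The dense classes of $\Xcal$ need not be definable from $\Tr(A)$, so the decoding in \cite{BW} is not available. But we only need to find a suitable gap in $E$.

\begin{theorem}\label{thm:optimal}
Let $\Xcal$ be a countable $\GB$-expansion with $A\in\Xcal$ and $\Tr(A)\notin\Xcal$. Then for some $C$ Cohen-generic over $\Xcal$, the classes $C$ and $\Tr(A)$ lie in no common $\GB$-expansion for $M$.
\end{theorem}

\begin{proof}
As before we may assume that some $\GB$-expansion contains $\Tr(A)$, so that $E$ is unbounded. It is closed, by the Tarski--Vaught test. No unbounded $K\subseteq E$ belongs to $\Xcal$, for $\Tr(A)$ is definable from $A$ and any such $K$: a statement $\phi(a)$ is true just in case it holds in $(V_\alpha,\in,A\cap V_\alpha)$ for some $\alpha\in K$ with $a\in V_\alpha$.

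List the dense classes in $\Xcal$ as $D_0,D_1,\ldots$. We change only the choice of $\alpha_n$ and $\beta_n$. Given $p_n$, fix $\gamma\in E$ above $|p_n|$. Let $K$ be the class of limit ordinals $\beta>\gamma$ such that each condition in $V_\beta$ has an extension in $D_n\cap V_\beta$. Then $K\in\Xcal$, and closing off in $\omega$ steps shows that $K$ is unbounded. So there is $\beta_n\in K\setminus E$. As $E$ is closed, it has a largest member $\alpha_n\ge\gamma$ below $\beta_n$.

Extend $p_n$ by zeros up to $\alpha_n$, put a $1$ at $\alpha_n$, and extend further to $p_{n+1}\in D_n\cap V_{\beta_n}$. No member of $E$ lies strictly between $\alpha_n$ and $\beta_n$, so the last paragraph of the previous proof applies unchanged.
\end{proof}

We now recall the basic theory of class forcing, which has not been needed so far. By a \emph{closed forcing} we mean a parameter-free definable class of sequences, ordered by extension, in which any chain belonging to $M$ has a common extension. We identify a generic filter with its union.

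\begin{fact}[See \cite{Felgner} and {\cite[Chapter 2]{Friedman}}]\label{fact:forcing}
If $g$ is generic for a closed forcing over a $\GB$-expansion $\Ycal$, then $\Ycal[g]$ is a $\GB$-expansion for the same $M$. Moreover the forcing theorem holds. For $B\in\Ycal$ and each formula $\phi$ in the language of $(M,\in,B,g)$, the relation ``$p$ forces $\phi(a)$'' is definable over $(M,\in,B)$, and $\phi(a)$ is true just in case some condition $p\subseteq g$ forces it.
\end{fact}

It follows that Theorem~\ref{thm:optimal} is optimal: if $\Tr(A)\in\Xcal$, then $\Xcal[C]$ is a $\GB$-expansion containing both classes.

\begin{corollary}
Consider the system of all countable $\GB$-expansions for $M$. Suppose that a world $\Xcal$ contains $A$ but not $\Tr(A)$, and that some larger world contains $\Tr(A)$. Then $\mathsf{.2}$ fails at $\Xcal$, with $A$ as the only parameter.
\end{corollary}

\begin{proof}
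The assertion ``$\Tr(A)$ exists'' is necessary at the larger world. It is impossible at $\Xcal[C]$, for $C$ as in Theorem~\ref{thm:optimal}.
\end{proof}

The same argument applies to any system containing these three worlds.

\section{Failures of the \texorpdfstring{$\mathsf{.3}$}{.3} axiom}\label{three}

Fix a class well-order $\Lambda$ of limit length. For $\xi<\Lambda$, the \emph{iterated truth predicate} $\Tr_\xi(A)$ is a class of triples $(\eta,\phi,a)$ with $\eta<\xi$, where $\phi$ may use $\in$, $A$ and a ternary symbol $\Theta$. At each level $\eta$ it obeys Tarski's clauses, with $\Theta(\zeta,\psi,b)$ counted as true just in case $\zeta<\eta$ and $(\zeta,\psi,b)\in\Tr_\xi(A)$. In any $\GB$-expansion at most one class obeys these clauses. Up to recoding, $\Tr_1(A)$ is $\Tr(A)$.

\begin{definition}[\cite{BW}]
A potentialist system is a \emph{${<}\Lambda$ truth potentialist system with a global well-order} if:
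\begin{enumerate}
\item it has a least world $\Def(M,G)$, where $G$ is a well-order of $M$; and
\item $\Xcal[\Tr_\xi(A)]$ is a world whenever $\Xcal$ is a world, $A\in\Xcal$ and $\xi<\Lambda$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:s42}
Suppose $M$ has a $\GB$-expansion closed under $A\mapsto\Tr_\xi(A)$ for all $\xi<\Lambda$. Then there is a ${<}\Lambda$ truth potentialist system with a global well-order over $M$ whose validities at each world are exactly $\Sfourtwo$. In particular $\mathsf{.3}$ fails.
\end{theorem}

Barton and Williams state this assuming an expansion which satisfies $\ETR(\Lambda)$, elementary transfinite recursion along $\Lambda$, and they use that principle to supply the truth predicates.\footnote{The recursion for $\Tr_\xi(A)$ has length $\omega\cdot\xi$. This is at most a finite multiple of $\Lambda$ if $\Lambda\ge\omega^\omega$ or $\Lambda$ is a power of $\omega$. For the remaining $\Lambda$, one should read $\ETR(\Lambda)$ as counting a whole level of truth as one step.} No hypothesis could be weaker than ours. For given a system as in the conclusion, we can add the required truth predicates one at a time to its least world, and the union of the resulting $\omega$-chain is an expansion as in the hypothesis.

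We need two preliminaries. Recall that a \emph{button} is an assertion which can always be made necessary, or \emph{pushed}, and a \emph{switch} is one which can always be made true and always be made false. A family of these is \emph{independent} at a world if its buttons are unpushed there and if, there and in every larger world, each member can be operated without affecting the others.

\begin{fact}[\cite{HL}; see also \cite{HLi}]\label{fact:buttons}
If a world has independent families with arbitrarily large finite numbers of buttons and of switches, then its validities are contained in $\Sfourtwo$.
\end{fact}

The second is a version of the theorem of Gitman and Hamkins that forcing preserves $\ETR(\Lambda)$ \cite[Theorem 16]{HW}. For $\xi=1$ compare \cite{FW}.

\begin{lemma}\label{lem:truth}
Let $g$ be generic for a closed forcing over a $\GB$-expansion $\Ycal$ which contains $B$ and $\Tr_\xi(B)$. If $A$ is definable without parameters over $(M,\in,B,g)$, then $\Tr_\xi(A)\in\Ycal[g]$. Hence if $\Ycal$ is closed under $\Tr_\xi$, so is $\Ycal[g]$.
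\end{lemma}

\begin{proof}
Translate each formula $\phi(\bar x)$ in $\in,A,\Theta$ to a formula $\phi^*(p,t,\bar x)$ in $\in,B,\Theta$ with two new variables. The translation fixes $x\in y$ and $x=y$, and commutes with $\land$ and $\exists$. With $q$ ranging over conditions, the other cases are:
\begin{align*}
A(x)^* &:\quad p\text{ forces }x\in A,\\
\Theta(x,y,z)^* &:\quad y\in\operatorname{dom}t\ \land\ \exists q\subseteq p\ \ \Theta(x,t(y),\langle q,t\rangle\cat z),\\
(\neg\phi)^* &:\quad \forall q\supseteq p\ \ \neg\phi^*(q,t,\bar x).
\end{align*}
By induction on $\phi$, the truth of $\phi^*$ at any level persists when $p$ is extended. Now give $t$ the value $\phi\mapsto\phi^*$, a computable function and so a member of $M$. Define $T\in\Ycal[g]$ by
\[
(\eta,\phi,a)\in T\iff
(\eta,\phi^*,\langle p,t\rangle\cat a)\in\Tr_\xi(B)\text{ for some condition }p\subseteq g.
\]

We check that $T$ obeys the clauses for $\Tr_\xi(A)$. Those for $\in$, $=$ and $\exists$ are immediate, that for $A$ is the forcing theorem, and that for $\land$ follows from persistence. For negation, fix $\eta$ and $a$. The conditions at which $\phi^*$ or $(\neg\phi)^*$ holds form a dense class in $\Ycal$. So one of the two holds at some $p\subseteq g$, and by persistence only one does. Lastly, $T$ counts $\Theta(\zeta,\psi,b)$ as true at level $\eta$ just in case $\zeta<\eta$ and $(\zeta,\psi^*,\langle q,t\rangle\cat b)\in\Tr_\xi(B)$ for some $q\subseteq g$. This says that $\zeta<\eta$ and $(\zeta,\psi,b)\in T$.

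For the final assertion, combine the set and class parameters from $\Ycal$ in a definition of $A$ into a single class $B$.
\end{proof}

\begin{remark}
The argument for Theorem~\ref{thm:s42} in the arXiv version of \cite{BW} places a sufficiently generic Cohen class $C$ in the least world. At that world its buttons are the assertions ``$\Tr(C_i)$ exists'', for columns $C_i$ of $C$. These are not independent. A world containing $C$ and one $\Tr(C_i)$ contains $\Tr(\emptyset)$. By the lemma, applied over $\Def(M,\Tr(\emptyset))$, it contains every $\Tr(C_j)$. We use instead the stationary set buttons of \cite{HL}, and get switches by counting, much as in \cite{HLL}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:s42}]
Let $\Ycal$ be an expansion as in the hypothesis. Passing to a subcollection with the same closure properties, we may assume it is countable. We use the familiar forcing which adds classes together with clubs avoiding them. For $s\subseteq\omega$ finite or equal to $\omega$, let $\Pbb_s$ consist of the sequences $p\in M$ of successor length, with entries $p(\beta):\omega\to\{0,1,2\}$, such that each set $\{\beta:p(\beta)(i)=2\}$ is closed, and is empty if $i\notin s$. This is a closed forcing: after the union of a chain with no last member, append any entry with value $2$ on $s$ and values in $\{0,1\}$ elsewhere.

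Let $g$ be $\Pbb_\omega$-generic over $\Ycal$, and put $S_i=\{\beta:g(\beta)(i)=1\}$. Write $p^s$ and $g^s$ for the results of changing $2$ to $0$ in all columns $i\notin s$. If $p\in\Pbb_\omega$ and $q\supseteq p^s$ is in $\Pbb_s$, then $p$ followed by the rest of $q$ is a condition $r$ with $r^s=q$. So dense classes pull back to dense classes, and $g^s$ is $\Pbb_s$-generic. Thus $\Ycal_s=\Ycal[g^s]$ is a $\GB$-expansion, closed under each $\Tr_\xi$ by Lemma~\ref{lem:truth}. If $s\subseteq s'$ then $\Ycal_s\subseteq\Ycal_{s'}$.

We claim that $S_i$ is nonstationary in $\Ycal_s$ exactly when $i\in s$. If $i\in s$, then $\{\beta:g(\beta)(i)=2\}$ is a club in $\Ycal_s$ which avoids $S_i$. Suppose $i\notin s$ and $K\in\Ycal_s$ is club. Let $p\subseteq g^s$ force that $K$ is unbounded. Given any $q_0\supseteq p$ in $\Pbb_s$, choose $q_{n+1}\supseteq q_n$ forcing into $K$ some ordinal in $[\,|q_n|,|q_{n+1}|\,)$. Such a sequence exists in $M$, by dependent choice within a rank closed under this step. Let $\delta=\sup_n|q_n|$, and append at $\delta$ an entry with value $2$ on $s$ and $1$ elsewhere. The resulting condition forces that $S_i$ contains a limit point of $K$. Such conditions are therefore dense among the extensions of $p$, and so $K$ meets $S_i$. This proves the claim.

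Every set in $M$ is coded by a binary sequence, and by density every such sequence occurs as a block in $S_0$. Ordering sets by the first block which codes them gives a global well-order in $\Ycal_\emptyset$. Interchange $(\beta,i,0)$ and $(\beta,i,1)$ where necessary, so that the former comes first exactly when $\beta\in S_i$. The result is a global well-order $G\in\Ycal_\emptyset$ from which $\langle S_i:i<\omega\rangle$ is definable.

Take as worlds the $\Ycal_s$ for finite $s$, together with all $\GB$-expansions $\Xcal$ such that $G\in\Xcal\subseteq\Ycal_\emptyset$. Replacement passes to subcollections and each $\Ycal_s$ is closed under the $\Tr_\xi$, so this is a ${<}\Lambda$ truth potentialist system with least world $\Def(M,G)$. It is directed, and so validates $\Sfourtwo$.

Each world $\Xcal$ can define, from $G$, the finite set
\[
s(\Xcal)=\{i:S_i\text{ is nonstationary in }\Xcal\}.
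\]
This set never shrinks in an extension, and any finite superset $s'$ is realised in the extension $\Ycal_{s'}$. Partition $\omega$ computably into infinite sets $I_0,I_1,\ldots$. The assertions ``$s(\Xcal)$ meets $I_{2j}$'' are buttons, and ``$s(\Xcal)\cap I_{2j+1}$ has odd size'' are switches. Adding a new member of $I_k$ operates the corresponding control and no other. At each world only finitely many of the buttons are pushed, so Fact~\ref{fact:buttons} gives the upper bound.
\end{proof}

For an explicit failure of $\mathsf{.3}$ at the least world, let $\phi$ say that $S_0$ is stationary and $S_1$ is not, and let $\psi$ say the reverse. Both are possible, and each makes the other impossible. This instance also fails in the system of all countable $\GB$-expansions for $M$.

\section{Conclusions and further directions}\label{conclusion}

A missing truth predicate can be killed because it defines a club whose gaps leave room to meet any dense class at hand. Little else about truth was used, which suggests looking at other classes.

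\begin{question}
Let $\Xcal$ be a countable $\GB$-expansion. For which $B\notin\Xcal$ is there a Cohen generic over $\Xcal$ lying in no $\GB$-expansion together with $B$?
\end{question}

The system in Theorem~\ref{thm:s42} has worlds which are not reached by adding truth predicates. The definition permits this, but a potentialist who admits classes only as truth predicates generate them may want more.

\begin{question}
Can a system with validities exactly $\Sfourtwo$ be generated from a world $\Def(M,G)$ by adding iterated truth predicates alone?
\end{question}

\end{document}
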